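\documentclass[twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ut}{\tilde u}
\newcommand{\Db}{\bar D}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Classical solutions to local first-order kinetic mean field games through subelliptic regularity}
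\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove existence and uniqueness of classical solutions to the first-order mean field games system in which the players control their acceleration and interact through a local logarithmic coupling. The result holds in every dimension and for every horizon, with unbounded velocities, an arbitrary smooth periodic potential, and no smallness condition. Lipschitz data give rise to solutions that are smooth in all variables at intermediate times. Following Lions and Mu\~noz, we eliminate the density and obtain a quasilinear equation in space-time with oblique boundary conditions. In the kinetic setting this equation is elliptic in only $d+1$ of its $2d+1$ directions, but it satisfies H\"ormander's condition. We bound the gradient by combining Bernstein's method with a doubling of variables, and we obtain higher regularity from subelliptic estimates that hold up to the boundary.
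\end{abstract}

\noindent\textit{\small MSC: 35Q89, 35H20, 35B65, 35J66, 35J70.}

\noindent\textit{\small Keywords: kinetic mean field games; control of acceleration; quasilinear subelliptic equations; Bernstein method; Ishii--Lions method; method of continuity.}

\tableofcontents

\section{Introduction}

This paper concerns the classical solvability of the first-order kinetic mean field games system
\begin{equation}\tag{KMFG}\label{kmfg}
\begin{cases}
-u_t-v\cdot D_xu+\frac12|D_vu|^2=\log m+\frac12|v|^2+V(x,v) & \text{in } Q_T=(0,T)\times\T^d\times\R^d,\\[2pt]
m_t+v\cdot D_xm-\dv_v(mD_vu)=0 & \text{in } Q_T,\\[2pt]
m(0)=m_0,\quad u(T)=g\big(x,v,\log(m(T)/\mu)\big) & \text{in }\T^d\times\R^d,
\end{cases}
\end{equation}
where $\mu(v)=e^{-|v|^2/2}$ is the Maxwellian, $V$ is a bounded potential, $m_0$ is comparable to $\mu$, and $g$ is nondecreasing in its last variable. A player with position $x$ and velocity $v$ chooses an acceleration $\alpha$ and pays $\frac12|\alpha|^2+\frac12|v|^2+V+\log m$ per unit time. There is no noise.

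Mean field games (MFG) originate in the work of Lasry and Lions \cite{LL} and of Huang, Malham\'e, and Caines \cite{HMC}. Deterministic games with control of the acceleration were studied, for nonlocal regularizing couplings, by Achdou, Mannucci, Marchi, and Tchou \cite{AMMT} and by Cannarsa and Mendico \cite{CM}. The work closest to ours is that of Griffin-Pickering and M\'esz\'aros \cite{GM}. They extended the variational theory of \cite{CG} to kinetic systems with local couplings of power type, and obtained weak solutions together with Sobolev estimates. More recently, they proved H\"older estimates for the associated non-coercive Hamilton--Jacobi equations \cite{GM2}. When diffusion is added, weak solutions were constructed in \cite{MS}, and strong solutions in \cite{AGM} under a smallness condition. To our knowledge, the existence of classical solutions for large data has remained open for every first-order kinetic system with a local coupling.

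We settle this question for the logarithmic coupling. Assumptions (M), (V), (G), and the notion of classical solution, are given in Section \ref{sec:ass}. They allow any $V=V(x)\in C^\infty(\T^d)$, and they require only Lipschitz regularity of $\log(m_0/\mu)$ and $g$. The alternatives (G1) and (G2) say, respectively, that $g$ is strictly increasing in the density and that it is independent of the density.

\begin{thm}\label{thm:main1}
Let $d\ge1$ and $T>0$, and assume {\rm(M), (V), (G)}, and {\rm(G1)}. Then \eqref{kmfg} has exactly one classical solution for which $u$ and $D_vu$ are bounded. It has the following properties.
\begin{enumerate}
\item[(i)] $u,m\in C^\infty(Q_T)$ and $u\in C^1(\overline{Q_T})$.
\item[(ii)] There is a constant $C=C(C_0,T,d)$ such that
\[
|u|+|D_xu|+|D_vu|\le C,\qquad e^{-C(1+|v|)}\mu\le m\le e^{C(1+|v|)}\mu .
\]
\item[(iii)] If $m_0$ and $g$ are smooth, then $u,m\in C^\infty(\overline{Q_T})$.
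\end{enumerate}
\end{thm}

\begin{thm}\label{thm:main2}
Let $d\ge1$ and $T>0$, and assume {\rm(M), (V), (G)}, and {\rm(G2)}. Then \eqref{kmfg} has exactly one classical solution for which $u$ and $D_vu$ are bounded. It is smooth in $Q_T$, and up to $t=0$ if $m_0$ is smooth. Moreover, with $C=C(C_0,T,d)$,
\[
|u|+|D_xu|+|D_vu|\le C,\qquad |\log(m/\mu)|\le C\big(1+|v|+(T-t)^{-2}\big).
\]
\end{thm}

In particular, the solution gains infinitely many derivatives in $x$, although the system contains no diffusion and the control acts only on $v$.

The starting point is an idea of Lions \cite{Lions}, developed by Mu\~noz \cite{Mu} for games in which the velocity is controlled. One solves the Hamilton--Jacobi equation for $m$ and substitutes the result in the continuity equation. This produces a second order quasilinear equation for $u$ in space-time, and the data become oblique boundary conditions. When the Hamiltonian is uniformly convex and the coupling is singular at $m=0$, that equation is strictly elliptic, and Mu\~noz solves it by the maximum principle, Bernstein's method, and the method of continuity. The same idea underlies \cite{Mu2}, as well as Porretta's work on entropic optimal transport \cite{Po}, which also discusses Gaussian-like densities in the whole space.

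For \eqref{kmfg}, the elimination gives an equation whose coefficient matrix has rank $d+1$ in $2d+1$ variables. Three difficulties result.

First, the Bernstein estimate does not close. In \cite{Mu} it closes thanks to a term of fourth order in the gradient, whose presence depends on a lower bound for $m$ derived from the maximum principle for $u_t$. Here that term would not contain $D_xu$, and the unbounded transport term $v\cdot D_xu$ spoils the lower bound. We prove instead two separate inequalities,
\[
\|D_xu\|_\infty\le C(1+\|D_vu\|_\infty),\qquad \|D_vu\|_\infty\le\delta\|D_xu\|_\infty+C_\delta\quad(\delta>0).
\]
The first comes from Bernstein's method, applied to the derivatives $D_x$ and $D_v+tD_x$. These commute with the dynamics, a fact also exploited in \cite{GM,AGM}. The second comes from the doubling method of Ishii and Lions \cite{IL}, with a penalization adapted to the kinetic geometry.

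Second, the potential contributes the unbounded source $v\cdot D_xV$ to the equation. We remove it with a corrector of the kind used in averaging theory. The corrector averages $V$ along free trajectories, over a time scale that is tuned to the size of $D_vu$.

Third, the classical estimates for oblique problems require uniform ellipticity. Our equation does satisfy H\"ormander's condition \cite{Ho}. Interior regularity for quasilinear equations of this type goes back to Xu \cite{Xu} and Capogna \cite{Ca}, and the stability of such estimates under elliptic regularization was studied in \cite{CCR}. We need estimates that also hold up to $t=0$ and $t=T$, so we prove them directly, by the method of De Giorgi \cite{DG}.

Section \ref{sec:setting} contains the elliptic formulation, the assumptions, a family of strictly elliptic approximations, and some preliminary results. The $C^1$ estimates are proved in Section \ref{sec:apriori} and the higher order estimates in Section \ref{sec:sub}. In Section \ref{sec:classical} we solve the approximate problems, prove uniqueness, and pass to the limit.

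\begin{rem}
The proofs use both the quadratic Hamiltonian and the logarithmic coupling. They do not cover the power couplings of \cite{GM}, for which the equation degenerates further where $m=0$.
\end{rem}

\subsection*{Notation}
From Section \ref{sec:setting} on, we use the phase variable $z=(y,v)$, where $y=x-tv$. Then $D$ is the gradient in $z$, $\Db$ is the gradient in $(t,z)$, and $\partial^\beta$ denotes a derivative in $z$ only. For a symmetric matrix $M$ we write $M[a]=Ma\cdot a$. A norm without a subscript is the supremum norm. Unless stated otherwise, $C$ and the constants implicit in $O(\cdot)$ depend only on $C_0$, $T$, and $d$.

\section{Assumptions and general setting}\label{sec:setting}

\subsection{The kinetic system as a degenerate elliptic problem}

In the variables $(t,y,v)$, the operators $\partial_t+v\cdot D_x$, $D_x$, and $D_v$ of \eqref{kmfg} become $\partial_t$, $D_y$, and $X^0:=D_v-tD_y$. For $0\le\epsilon\le1$, define the matrices $\sigma(t)$, $S(t)$ and the function $W$ by
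\[
X\phi=\sigma(t)D\phi=(X^0\phi,\sqrt\epsilon D_y\phi),\qquad S=\sigma^T\sigma,\qquad W=-u_t+\tfrac12|Xu|^2 .
\]
We will study the systems
\begin{equation}\tag{MFG$_\epsilon$}\label{mfge}
\begin{cases}
W=\log m+\Psi(t,z),\qquad m_t-\dv(mSDu)=0,\\
W=W_0(z)\ \text{ at } t=0,\qquad u=\Gamma(z,W)\ \text{ at } t=T.
\end{cases}
\end{equation}
Problem \eqref{kmfg} is the case $\epsilon=0$, $\Psi=\frac12|v|^2+V$, $W_0=\log(m_0/\mu)+V$, and $\Gamma(z,s)=g(x,v,s-V)$, where $x=y+tv$ throughout.

Put $w=\log m=W-\Psi$, $a=(1,-SDu)$, and $\cD=a\cdot\Db=\partial_t-SDu\cdot D$. The continuity equation and the definition of $W$ give
\begin{equation}\label{basic}
\cD w=\tr(SD^2u),\qquad DW=-\cD Du,\qquad W_t=-\cD u_t+\tfrac12S'[Du].
\end{equation}
Hence $\cD W=-\Db^2u[a]+\frac12S'[Du]$. It follows that \eqref{mfge} is equivalent, through $m=e^{W-\Psi}$, to the equation
\begin{equation}\tag{Q}\label{Q}
-\Db^2u[a]-\tr(SD^2u)+\tfrac12S'[Du]-\Psi_t+SDu\cdot D\Psi=0,
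\end{equation}
with the same boundary conditions. The coefficient matrix $a\otimes a+\diag(0,S)$ has determinant $\epsilon^d$. For $\epsilon=0$ it controls only the fields $\partial_t$ and $X^0$, and the missing directions are the commutators $[X^0,\partial_t]=D_y$.

\subsection{Assumptions}\label{sec:ass}

The assumptions are stated in the original variables, and $C_0\ge1$ is a fixed constant.
\begin{enumerate}
\item[(M)] The function $f_0=\log(m_0/\mu)$ satisfies $\|f_0\|_{W^{1,\infty}(\T^d\times\R^d)}\le C_0$.
\item[(V)] $V$ is smooth, and $\|V\|_{C^3(\T^d\times\R^d)}+\|v\cdot D_vV\|_{C^1(\T^d\times\R^d)}\le C_0$.
\item[(G)] The function $g=g(x,v,s)$ is $C_0$-Lipschitz on $\T^d\times\R^d\times\R$, with $|g(\cdot,\cdot,0)|\le C_0$, and one of the following holds:
\[
\text{(G1)}\quad g_s\ge1/C_0\ \text{ a.e.},\qquad\qquad\text{(G2)}\quad g_s\equiv0 .
\]
\end{enumerate}

\begin{defn}
A \emph{classical solution} is a pair $u\in C(\overline{Q_T})\cap C^2(Q_T)$, $0<m\in C^1(Q_T)$ that satisfies \eqref{kmfg} pointwise. The density is required to be positive and continuous up to $t=0$ and, under (G1), up to $t=T$. Under (G2) the terminal condition is simply $u(T)=g$.
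\end{defn}

We now define the approximate data. Fix a smooth radial function $0\le\chi\le1$, equal to $1$ on $B_{1/8}$ and supported in $B_{1/4}$, and let $\chi_\epsilon(v)=\chi(\epsilon v)$. Let $f_0^\epsilon$ and $g^\epsilon$ be mollifications of $f_0$ and $g$ at scale $\epsilon$. For $0<\epsilon\le1$ and $\theta\in[0,1]$, we set, on the cell $\{\max_i|v_i|\le1/(2\epsilon)\}$,
\begin{equation}\label{data}
\begin{gathered}
\Psi=\Psi_0+\Psi_1,\qquad \Psi_0=\tfrac12\chi_\epsilon|v|^2,\qquad \Psi_1=\theta\chi_\epsilon V(y+tv,v),\qquad W_0=\theta\chi_\epsilon(f_0^\epsilon+V)(y,v),\\
\Gamma(z,s)=\theta\chi_\epsilon\, g^\epsilon\big(y+Tv,v,s-V(y+Tv,v)\big)+\epsilon s .
\end{gathered}
\end{equation}
Since $\chi_\epsilon$ vanishes near the boundary of the cell, these functions extend smoothly to the torus $\Omega_\epsilon=\T^d\times(\R^d/\epsilon^{-1}\mathbb Z^d)$. The weight
\[
\omega(v)=\Big(1+(\pi\epsilon)^{-2}\sum_i\sin^2(\pi\epsilon v_i)\Big)^{1/2}
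\]
is smooth on $\Omega_\epsilon$, is comparable to $1+|v|$ on the cell, and satisfies $|D\omega|+|D^2\omega|\le C$. The assumptions imply
\begin{gather}
|D^2\Psi_0|+|D\Psi_1|+|D^2\Psi_1|\le C,\qquad |D\Psi|+|\Psi_t|+|D\Psi_t|\le C\omega,\qquad |\Psi_{tt}|\le C\omega^2,\label{psi}\\
|W_0|+|DW_0|+|\Gamma(\cdot,0)|\le C,\qquad \epsilon\le\Gamma_s\le C,\qquad |D_z\Gamma|\le C(1+\epsilon|s|).\label{gam}
\end{gather}
On the cell, $\omega\ge1/(C\epsilon)$ wherever $\chi_\epsilon\ne1$. Therefore
\begin{equation}\label{gam1}
\Gamma_s\ge 1/(C\omega)\qquad\text{if (G1) holds and }\theta=1 .
\end{equation}

\subsection{Preliminary results}

The first result is the standard theory of linear oblique problems \cite[\S6.7]{GT}.

\begin{thm}\label{thm:linear}
Let $\Omega$ be a flat torus and $0<\alpha<1$. Let $\mathcal L$ be a uniformly elliptic operator on $[0,T]\times\Omega$, with smooth coefficients and no zeroth order term. On the boundary, let $\mathcal O=b\cdot\Db+c$, where $b$ and $c$ are smooth, $b$ points strictly outward, $c\ge0$, and $c\not\equiv0$. Then $(\mathcal L,\mathcal O)$ is an isomorphism from $C^{2,\alpha}([0,T]\times\Omega)$ onto $C^{0,\alpha}([0,T]\times\Omega)\times C^{1,\alpha}(\{0,T\}\times\Omega)$.
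\end{thm}

Next is a variant of the Gagliardo--Nirenberg inequality \cite{Ni}, which states that, on the whole space,
\begin{equation}\label{GN}
\|D^jF\|_{L^{2k/j}}\le C\|F\|^{1-j/k}\|D^kF\|_{L^2}^{j/k},\qquad 1\le j\le k .
\end{equation}

\begin{lem}\label{lem:GN}
Let $B$ be a ball, $\|F\|_{C^{0,\alpha}(B)}\le K$, and $N=1+\|F\|_{H^k(B)}$. Then, for $1\le j<k$,
\[
\|D^jF\|_{L^{2k/j}(B)}\le CN^{\vartheta j/k},\qquad\vartheta=1-\alpha/(2k^2),
\]
where $C$ depends on $K$, $k$, $\alpha$, the dimension, and upper and lower bounds for the radius.
\end{lem}

\begin{proof}
Extend $F$ to a compactly supported function with comparable norms, and let $F_\lambda$ be its mollification at scale $\lambda=N^{-1/(2k)}$. Then $|D^jF_\lambda|\le CN^{j/(2k)}$. Since $|F-F_\lambda|\le C\lambda^\alpha$, \eqref{GN} gives $\|D^j(F-F_\lambda)\|_{L^{2k/j}}\le C\lambda^{\alpha/k}N^{j/k}$. Both bounds are at most $CN^{\vartheta j/k}$.
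\end{proof}

The last lemma contains the forms of H\"ormander's estimate \cite{Ho} and of Jerison's Poincar\'e inequality \cite{Je} that we need. No condition is imposed at the endpoints of the time interval.

\begin{lem}\label{lem:sub}
Let $I\subset[-l,l]$ be an interval with $|I|\ge1/l$. Let $\gamma,\gamma'\in[0,1]$ satisfy $\gamma+\gamma'\ge1$, and set $\nabla=(\partial_t,\,D_v-\gamma tD_y,\,\gamma'D_y)$. There are constants $C$ and $\Lambda\geq1$, depending only on $d$ and $l$, such that every Lipschitz function $\phi$ on $I\times\R^{2d}$ with bounded support satisfies
\begin{gather}
\|\phi\|_{L^2(I;H^{1/2}(\R^{2d}))}+\|\phi\|_{L^{2+1/d}}\le C(\|\nabla\phi\|_{L^2}+\|\phi\|_{L^2}),\label{sob}\\
\inf_{c\in\R}\int_{I\times B_1\times B_1}|\phi-c|\le C\int_{I\times B_\Lambda\times B_\Lambda}|\nabla\phi| .\label{poinc}
\end{gather}
\end{lem}

\begin{proof}
In this proof let $\sigma(t)\xi=(\xi_v-\gamma t\xi_y,\gamma'\xi_y)$. Subtracting the first components at two times, and using $\gamma+\gamma'\ge1$, we find
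\begin{equation}\label{span}
|t_1-t_2|\,|\xi|\le C\big(|\sigma(t_1)\xi|+|\sigma(t_2)\xi|\big)\qquad(t_1,t_2\in I).
\end{equation}
Let $\hat\phi(t,\xi)$ be the Fourier transform in $z$, and fix $\xi$ with $|\xi|$ large. By \eqref{span}, we have $|\sigma(t)\xi|^2\ge|\xi|$ outside an interval $I_0\subset I$ of length $\ell=C|\xi|^{-1/2}$. One of the intervals $I_0\pm\ell$ lies in $I$, so
\[
\int_{I_0}|\hat\phi|^2\,dt\le2\int_{I\setminus I_0}|\hat\phi|^2\,dt+2\ell^2\int_I|\hat\phi_t|^2\,dt .
\]
Hence $|\xi|\int_I|\hat\phi|^2\le C\int_I(|\hat\phi_t|^2+|\sigma\xi|^2|\hat\phi|^2+|\hat\phi|^2)$ for all $\xi$, which bounds the first term in \eqref{sob}. Since $\phi_t\in L^2$, the function $\phi$ is then controlled in $H^{1/2}(I\times\R^{2d})$, and this space embeds in $L^{2+1/d}$.

For \eqref{poinc}, we may take $\phi$ smooth. Call the integral on the right $J$. Choose $t_1$ and $t_2$ in the first and last thirds of $I$ so that $\int_{B_\Lambda\times B_\Lambda}|\nabla\phi(t_i,z)|\,dz\le3lJ$. By \eqref{span} and duality, each $\zeta\in B_2\times B_2$ can be written as $\zeta_1+\zeta_2$, with $\zeta_i=\sigma(t_i)^T\alpha_i$ and $|\alpha_i|\le C$. Join $(t,z)$ to $(t',z+\zeta)$ by the path
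\[
(t,z)\to(t_1,z)\to(t_1,z+\zeta_1)\to(t_2,z+\zeta_1)\to(t_2,z+\zeta)\to(t',z+\zeta).
\]
If $\Lambda$ is large, the increment of $\phi$ along each leg, integrated over $z\in B_1\times B_1$, is at most $CJ$. Integrating in $t$, $t'$, and $\zeta$ gives \eqref{poinc}.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

Throughout this section, $0<\epsilon\le1$, $\theta\in[0,1]$, and $(u,m)$ is a smooth solution of \eqref{mfge} on $[0,T]\times\Omega_\epsilon$ with the data \eqref{data}. The constants do not depend on $\epsilon$ or $\theta$.

\subsection{Estimates for the solution}

The term $\Psi_t$ in \eqref{Q} is not uniformly bounded. The following corrector compensates for it.

\begin{lem}\label{lem:corr}
For each $0<\tau\le1$ there is a smooth function $\Phi=\Phi^\tau$ on $[0,T]\times\Omega_\epsilon$ such that, with $C$ independent of $\tau$,
\begin{gather}
\Phi_t+\Psi_1=\Phi/\tau,\qquad |D^j\Phi|\le C\tau,\quad |D^j\Phi_t|\le C\quad(0\le j\le3),\label{corr1}\\
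|X\Phi\cdot X\Psi|+|D(X\Phi\cdot X\Psi)|+\sum_i|X\Phi_{z_i}\cdot X\Psi|\le C .\label{corr2}
\end{gather}
\end{lem}

\begin{proof}
Let $\hat V=\theta\chi_\epsilon V$, which satisfies (V) with a larger constant. On the cell, define
\[
\Phi(t,z)=\int_0^\infty e^{-s/\tau}\,\hat V(y+(t+s)v,v)\,ds .
\]
Integration by parts in $s$ gives the identity in \eqref{corr1}. Differentiation under the integral gives the bounds on $D^j\Phi$, and the identity then gives those on $D^j\Phi_t$.

Since $\chi$ is radial, $D_v\Psi_0=\kappa v$, where $\kappa=\chi_\epsilon+\frac12v\cdot D\chi_\epsilon$ and $D\kappa$ are bounded. Thus $X\Phi\cdot X\Psi=X\Phi\cdot X\Psi_1+\kappa\,v\cdot X^0\Phi$. With the integrands evaluated at $(y+(t+s)v,v)$,
\[
v\cdot X^0\Phi=\int_0^\infty e^{-s/\tau}\big(s\,v\cdot D_x\hat V+v\cdot D_v\hat V\big)\,ds=\int_0^\infty e^{-s/\tau}\Big(\big(\tfrac s\tau-1\big)\hat V+v\cdot D_v\hat V\Big)\,ds .
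\]
By (V), this function and its gradient are bounded, which controls the first two terms in \eqref{corr2}. For the third, write $X\Phi_{z_i}\cdot X\Psi=(X\Phi\cdot X\Psi)_{z_i}-X\Phi\cdot X\Psi_{z_i}$ and use \eqref{psi}.
\end{proof}

Take $\tau=1$ and $\ut=u-\Phi^1$. Since $\Phi_{tt}+\Psi_t=\Phi_t$, equation \eqref{Q} becomes
\begin{equation}\label{Qt}
-\Db^2\ut[a]-\tr(SD^2\ut)=b(t,z,D\ut),
\end{equation}
where, writing $q=\tilde q+D\Phi$,
\[
b(t,z,\tilde q)=\Phi_t-2Sq\cdot D\Phi_t+D^2\Phi[Sq]+\tr(SD^2\Phi)-\tfrac12S'[q]-S\tilde q\cdot D\Psi-X\Phi\cdot X\Psi .
\]
By Lemma \ref{lem:corr} and \eqref{psi},
\begin{equation}\label{b}
|b(t,z,0)|\le C,\qquad|D_zb(t,z,\tilde q)|\le C(1+|\tilde q|^2).
\end{equation}

\begin{lem}\label{lem:u}
We have $\|u\|\le C$. Moreover, $\|D_z\Gamma(\cdot,s)\|\le C$ for every value $s$ of $W(T,\cdot)$.
\end{lem}

\begin{proof}
Consider a maximum point of $\pm\ut+\lambda(1+t)^2$. There $D\ut=0$, so $W=-\ut_t+O(1)$. If $0<t<T$, then \eqref{Qt} and \eqref{b} give $2\lambda\le\pm b(t,z,0)\le C$. If $t=0$, then $2\lambda\le\mp\ut_t\le|W_0|+C\le C$. We fix $\lambda$ so large that neither can occur. Then $t=T$ and $\pm\ut_t\ge-2\lambda(1+T)$, so that $\pm W\le C$. By \eqref{gam}, $\pm u=\pm\Gamma(z,W)\le C$ at this point, and the first claim follows.

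At $t=T$ we now have $\epsilon|W|\le|\Gamma(z,W)-\Gamma(z,0)|\le C$. Together with \eqref{gam}, this gives the second claim.
\end{proof}

\subsection{Estimates for the space-time gradient}

The left side of \eqref{Q} equals $\cD w-\tr(SD^2u)$, and its linearization at $u$ is
\begin{equation}\label{L}
L\phi=-\cD(\cD\phi)-\tr(SD^2\phi)-SDw\cdot D\phi .
\end{equation}
We have $L\phi\ge0$ at any interior maximum of $\phi$, and
\begin{equation}\label{square}
L(\tfrac12\phi^2)=\phi L\phi-(\cD\phi)^2-|X\phi|^2 .
\end{equation}

\begin{lem}\label{lem:id}
The following identities hold:
\begin{gather*}
Dw=-\cD Du-D\Psi,\qquad L(u_{z_i})=\cD\Psi_{z_i},\qquad Lu=\cD\big(\Psi+\tfrac12S[Du]\big)-SDu\cdot Dw,\\
L(u_t)=\cD\big(\Psi_t-\tfrac12S'[Du]\big)+S'Du\cdot Dw+\tr(S'D^2u).
\end{gather*}
\end{lem}

\begin{proof}
The first follows from \eqref{basic}. Let $\partial$ be one of $\partial_t$, $\partial_{z_i}$. Differentiating $\cD w=\tr(SD^2u)$ gives
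\[
\cD\partial w-\big(SD\partial u+(\partial S)Du\big)\cdot Dw=\tr(SD^2\partial u)+\tr((\partial S)D^2u).
\]
Substituting $\partial w=-\cD\partial u+\frac12(\partial S)[Du]-\partial\Psi$ in the first term yields the formulas for $L(u_{z_i})$ and $L(u_t)$. The formula for $Lu$ follows from $\cD u=-w-\Psi-\frac12S[Du]$ and $\cD w=\tr(SD^2u)$.
\end{proof}

For the next two lemmas, we set
\[
K=1+\|Du\|,\qquad A=1+\|Xu\| .
\]
We first bound the full gradient by its controlled part.

\begin{lem}\label{lem:bern}
We have $K\le CA$.
\end{lem}

\begin{proof}
Let $0<\tau\le1/A$, $\Phi=\Phi^\tau$, and $q=Du-D\Phi$, so that $|q|\le CK$. Write $\Phi_i=\Phi_{z_i}$. Since $|SDu|\le CA\le C/\tau$, \eqref{corr1} gives
\begin{equation}\label{DPhi}
|\cD D\Phi|+|\cD D^2\Phi|\le C,\qquad\text{and hence}\qquad|\cD Du|\le|\cD q|+C .
\end{equation}
By Lemma \ref{lem:id} and \eqref{corr1},
\begin{align*}
Lq_i&=\cD(\Psi_{z_i}+\cD\Phi_i)+\tr(SD^2\Phi_i)+SDw\cdot D\Phi_i\\
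&=\cD\big((\Psi_0)_{z_i}+\Phi_i/\tau-SDu\cdot D\Phi_i\big)+\tr(SD^2\Phi_i)-S\,\cD Du\cdot D\Phi_i-X\Psi\cdot X\Phi_i .
\end{align*}
Here $\cD(\Psi_0)_{z_i}=O(A)$ and $\cD\Phi_i/\tau=O(1/\tau)$. Moreover,
\[
\cD(SDu\cdot D\Phi_i)=S'Du\cdot D\Phi_i+S\,\cD Du\cdot D\Phi_i+SDu\cdot\cD D\Phi_i=O(\tau K+\tau|\cD Du|+A).
\]
The last three terms of $Lq_i$ are $O(1+\tau|\cD Du|)$, by \eqref{corr1} and \eqref{corr2}. Therefore $|Lq|\le C(1/\tau+\tau K+\tau|\cD q|)$, and \eqref{square} and Young's inequality give
\[
L(\tfrac12|q|^2)\le C(K/\tau+\tau K^2).
\]

Let $\lambda=C_1(K/\tau+\tau K^2)$, and consider a maximum point of $\Theta=\frac12|q|^2+\lambda(1+t)^2$. Since $L((1+t)^2)=-2$, this point is not interior if $C_1$ is large. At a maximum on the boundary we have $D\Theta=0$, so \eqref{basic} and \eqref{DPhi} give
\[
\Theta_t=\cD\Theta=-q\cdot DW+2\lambda(1+t)+O(K).
\]
At $t=0$ we have $|DW|=|DW_0|\le C$. Thus $\Theta_t>0$ if $C_1$ is large, which is impossible. We fix such a $C_1$.

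The maximum is therefore attained at $t=T$, where $\Theta_t\ge0$, and so $q\cdot DW\le C\lambda$. The terminal condition gives $Du=D_z\Gamma+\Gamma_sDW$. By \eqref{gam} and Lemma \ref{lem:u},
\[
|q|^2=\Gamma_s\,q\cdot DW+q\cdot(D_z\Gamma-D\Phi)\le C\lambda .
\]
Hence $\Theta\le C\lambda$ everywhere, and $K^2\le C_2(K/\tau+\tau K^2)$ for some $C_2\ge1$ independent of $\tau$. The choice $\tau=1/(2C_2A)$ completes the proof.
\end{proof}

We now prove the reverse inequality, with an arbitrarily small coefficient.

\begin{lem}\label{lem:IL}
For every $0<\delta<1$ there is a constant $C_\delta=C_\delta(\delta,C_0,T,d)$ such that $\|X^0u\|\le2\delta K+C_\delta$.
\end{lem}

\begin{proof}
We may assume that $K$ is larger than any given constant $C_\delta$, since otherwise the claim is trivial. In particular, $\ut=u-\Phi^1$ satisfies $|D\ut|\le2K$. Let $M\ge1$ be a bound for $\|\ut\|$ given by Lemma \ref{lem:u}, and set
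\[
r_0=\frac{4M}{\delta K}\le1,\qquad\varphi(r)=\delta K\Big(r-\frac{r^2}{2r_0}\Big)\quad(0\le r\le r_0).
\]
Then $\varphi(r)\ge\delta Kr/2$, $0\le\varphi'\le\delta K$, $\varphi(r_0)=2M$, and $\varphi''=-\delta^2K^2/(4M)$. Let $\psi\in C^\infty([0,T])$ satisfy $0\le\psi\le\delta$ and $\psi'(T)=-\psi'(0)=C_1$, where $C_1=C_1(C_0,T,d)$ will be fixed below. For $\zeta=(\eta,h)\in\R^d\times\overline{B_{r_0}}$, define
\[
\xi=\eta+th,\qquad\cN=(|\xi|^2+|h|^4)^{1/2},\qquad\Pi(t,\zeta)=\varphi(|h|)+K\psi(t)|h|+3K\cN .
\]
The vector $\xi$ is the increment in the original position variable. We claim that
\[
\Theta(t,z,\zeta):=\ut(t,z+\zeta)-\ut(t,z)-\Pi(t,\zeta)\le0 .
\]
Taking $\zeta=(-th,h)$ and letting $h\to0$ then gives $|X^0\ut|\le2\delta K$, which proves the lemma.

Suppose that the claim fails. Since $\Theta$ is periodic in $z$ and tends to $-\infty$ as $|\eta|\to\infty$, it attains a positive maximum at some $(t,z,\zeta)$. Write $z_1=z+\zeta$, $z_2=z$, and $r=|h|$. We have $r<r_0$ because $\varphi(r_0)=2M$. Also
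\[
3K|\xi|\le\Pi<2K|\zeta|\le2K|\xi|+2K(1+T)r .
\]
Thus $r>0$ and $|\zeta|\le Cr$, and $\Pi$ is smooth near $(t,\zeta)$. Varying $z$ gives $D\ut(t,z_1)=D\ut(t,z_2)$, and hence
\begin{equation}\label{close}
|Du(t,z_1)-Du(t,z_2)|\le Cr .
\end{equation}

\textbf{Case 1.} $t\in\{0,T\}$. We have $\ut_t=\frac12S[Du]-W-\Phi_t$ and $|\cN_t|\le r$. By \eqref{close},
\[
\Theta_t=W(t,z_2)-W(t,z_1)-K\psi'(t)r+O(Kr),
\]
where the implicit constant does not depend on $\psi$. If $t=0$, the difference of the values of $W$ is $O(r)$. Then $\Theta_t>0$ for large $C_1$, a contradiction.

If $t=T$, then $W(T,z_1)>W(T,z_2)$. Indeed, otherwise the monotonicity of $\Gamma$ and Lemma \ref{lem:u} would give $u(T,z_1)-u(T,z_2)\le Cr$. But $\Theta>0$ implies $u(T,z_1)-u(T,z_2)\ge\delta Kr/2-Cr$, and $K$ is large. It follows that $\Theta_t<0$ for large $C_1$, again a contradiction. This fixes $C_1$.

\textbf{Case 2.} $0<t<T$. For all $s_0\in\R$ and $p_1,p_2\in\R^{2d}$, the second order condition gives
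\begin{equation}\label{second}
\Db^2\ut(t,z_1)[(s_0,p_1)]-\Db^2\ut(t,z_2)[(s_0,p_2)]\le\Db^2\Pi(t,\zeta)[(s_0,p_1-p_2)].
\end{equation}
To evaluate the right side, note that $\cN=|Z|$ for $Z=(\xi,|h|^2)$, and that $\cN\ge r^2$. Along any line through $(t,\zeta)$ we therefore have, at that point,
\begin{equation}\label{N}
\cN''\le|Z'|^2/r^2+|Z''| .
\end{equation}

First take $(s_0,p_i)=a(t,z_i)$. Then $s_0=1$, and $|p_1-p_2|\le Cr$ by \eqref{close}. Along the corresponding line, $h'$, $\xi'$, and $\xi''$ are $O(r)$, and $h''=0$. So the first two derivatives of $|h|$ are $O(r)$, and $\cN''\le C$ by \eqref{N}. The right side of \eqref{second} is thus at most $C_\delta K$.

Next let $e_1=h/r,e_2,\dots,e_d$ be an orthonormal basis, and put $\ell_j=(-te_j,e_j)$. Then
\[
\tr(SD^2\ut)=\sum_{j=1}^dD^2\ut[\ell_j]+\epsilon\Delta_y\ut .
\]
For $j=1$, use \eqref{second} with $s_0=0$ and $p_1=-p_2=\ell_1$. Along this line $\xi$ is constant and $|h|$ grows with speed $2$. By \eqref{N}, the right side is at most $4\varphi''+72K$. For all the remaining directions take $s_0=0$ and $p_1=p_2$, so that the right side vanishes.

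Adding these inequalities and using \eqref{Qt}, with $\tilde q=D\ut(t,z_1)=D\ut(t,z_2)$, we obtain
\[
b(t,z_2,\tilde q)-b(t,z_1,\tilde q)\le-\delta^2K^2/M+C_\delta K .
\]
By \eqref{b}, the left side is at least $-CK^2r_0\ge-C_\delta K$. Hence $K\le C_\delta$, contrary to our assumption.
\end{proof}

Since $A\le1+\|X^0u\|+\sqrt\epsilon K$, the last two lemmas give $K\le C(\delta+\sqrt\epsilon)K+C_\delta$. Fixing $\delta$ small, we find $\epsilon_0=\epsilon_0(C_0,T,d)\in(0,1]$ such that
\begin{equation}\label{lip}
\|Du\|\le C\qquad\text{if }\epsilon\le\epsilon_0 .
\end{equation}
It remains to estimate $u_t$. This amounts to bounding the density from both sides.

\begin{lem}\label{lem:ut}
Let $\epsilon\le\epsilon_0$. Then $|u_t|\le C(\omega+(T-t)^{-2})$. If $|W(T,\cdot)|\le N_0\,\omega$, then $|u_t|\le C(1+N_0)\omega$.
\end{lem}

\begin{proof}
Let $E=|\cD Du|+|\sigma D^2u|$. We use Lemma \ref{lem:id}, \eqref{psi}, \eqref{lip}, and the identity $\tr(S'D^2u)=2\tr((\sigma')^T\sigma D^2u)$. They give $|Dw|\le E+C\omega$ and
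\[
|L(u_t)|\le C(\omega^2+E),\qquad|Lu|+|L\omega|\le C(\omega+E),\qquad|L(Du)|\le C\omega .
\]
Since $\cD u=u_t+O(1)$, \eqref{square} implies
\[
L\big(\tfrac12u^2+\tfrac12|Du|^2\big)\le C(\omega+E)-\tfrac12u_t^2-\tfrac12E^2 .
\]
Put $\omega_1=\omega+(T-t)^{-2}$ for the first claim and $\omega_1=\omega$ for the second. Since $L((T-t)^{-2})=-6(T-t)^{-4}$, in both cases $|L\omega_1|\le C(\omega_1^2+E)$. For $N\ge1$, the function
\[
\Theta=\pm u_t-N\omega_1+\tfrac12u^2+\tfrac12|Du|^2
\]
therefore satisfies $L\Theta\le C(N\omega_1^2+N^2)-\frac12u_t^2$.

At an interior maximum of $\Theta$ we get $|u_t|\le C(\sqrt N\omega_1+N)$. At $t=0$ we have $|u_t|\le C$. A maximum at $t=T$ can occur only in the second case, and there $|u_t|\le(N_0+C)\omega$. Take $N$ to be a large constant in the first case, and a large multiple of $1+N_0$ in the second. Then $\max\Theta\le CN$, which proves both claims.
\end{proof}

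We collect the results of this section.

\begin{thm}\label{thm:C1}
Let $0<\epsilon\le\epsilon_0$ and $\theta\in[0,1]$. Every smooth solution of \eqref{mfge} with the data \eqref{data} satisfies
\[
|u|+|Du|\le C,\qquad|u_t|+|W|\le C\min\big\{\omega+(T-t)^{-2},\ \omega/\epsilon\big\}.
\]
If {\rm(G1)} holds and $\theta=1$, then also $|u_t|+|W|\le C\omega$.
\end{thm}

\begin{proof}
At $t=T$ we have $|\Gamma(z,W)-\Gamma(z,0)|\le C$. So $|W(T,\cdot)|\le C/\epsilon$ by \eqref{gam}, and $|W(T,\cdot)|\le C\omega$ when \eqref{gam1} applies. Now combine Lemma \ref{lem:u}, \eqref{lip}, and Lemma \ref{lem:ut}.
\end{proof}

\section{Subelliptic regularity}\label{sec:sub}

The estimates of this section are local, and they are uniform for $0\le\epsilon\le1$. Fix $t_0\in[0,T]$, $z_0\in\R^{2d}$, and $0<\rho\le1$, and let
\[
\cC_r=\{(t,z):t\in[0,T],\ |t-t_0|<r,\ |z-z_0|<r\},\qquad\Sigma=\cC_{4\rho}\cap\{t=0\text{ or }t=T\}.
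\]
The set $\Sigma$ may be empty. We assume that $(u,m)$ is a smooth solution of the two differential equations of \eqref{mfge} in $\cC_{4\rho}$, with
\begin{equation}\label{local}
|u|+|\Db u|+|\Psi|+|\Db\Psi|\le K\ \text{ in }\cC_{4\rho},\qquad|Dm|\le K\ \text{ on }\Sigma .
\end{equation}
In this section, constants depend on $K$, $\rho$, $T$, and $d$.

Write $\nabla=(\partial_t,X)$ and $F=\nabla u$. Let $\varphi$ be Lipschitz with compact support in $\cC_{4\rho}$; it need not vanish on $\Sigma$. The continuity equation gives
\[
\iint\mathbf A\cdot\nabla\varphi=\Big[\int m\varphi\,dz\Big]_0^T,\qquad\mathbf A=m(1,-Xu)=e^{-u_t+|Xu|^2/2-\Psi}(1,-Xu).
\]
The field $\mathbf A$ is a smooth function of $(\Psi,F)$. Its derivative with respect to $F$ is $-\cA$, where
\[
\cA=m\big((1,-Xu)\otimes(1,-Xu)+\diag(0,I)\big),\qquad C^{-1}I\le\cA\le CI .
\]
Since $\partial^\beta$ commutes with $\nabla$, we obtain, for $|\beta|\ge1$,
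\begin{equation}\label{weak}
\iint\cA\,\nabla\partial^\beta u\cdot\nabla\varphi=\iint R_\beta\cdot\nabla\varphi-\Big[\int\partial^\beta m\,\varphi\,dz\Big]_0^T,\qquad R_\beta=\partial^\beta\mathbf A+\cA\,\partial^\beta F .
\end{equation}

\subsection{H\"older estimates for the gradient}

\begin{lem}\label{lem:holder}
There are constants $\alpha\in(0,1)$ and $C$, independent of $\epsilon$, such that $\|\Db u\|_{C^{0,\alpha}(\cC_{2\rho})}\le C$.
\end{lem}

\begin{proof}
\textbf{Step 1: scaling.} Let $U=u_{z_i}$. In \eqref{weak} with $\partial^\beta=\partial_{z_i}$, the remainder $R_\beta=-\Psi_{z_i}\mathbf A$ is bounded. The boundary term equals $\iint\partial_t(k\varphi)$, where $k$ is affine in $t$, equals $m_{z_i}$ at those ends of $[0,T]$ that $\Sigma$ meets, and vanishes at the others. Both $k$ and $k_t$ are bounded. Hence
\begin{equation}\label{lin}
\iint\cA\nabla U\cdot\nabla\varphi=\iint(G\cdot\nabla\varphi+G_0\varphi),\qquad|G|+|G_0|\le C .
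\end{equation}
For $(t_1,y_1,v_1)\in\cC_{2\rho}$ and small $r>0$, define the box
\[
\cB_r=\big\{t\in[0,T],\ |t-t_1|<r,\ |v-v_1|<r,\ |y-y_1+t_1(v-v_1)|<r(r+\sqrt\epsilon)\big\}.
\]
Clearly $|\cB_{2r}|\le C|\cB_r|$. Introduce the coordinates
\[
t=t_1+rs,\qquad v=v_1+r\nu,\qquad y-y_1+t_1(v-v_1)=r(r+\sqrt\epsilon)\eta .
\]
In them, $r\nabla$ becomes $\tilde\nabla=(\partial_s,\,D_\nu-\gamma sD_\eta,\,(1-\gamma)D_\eta)$, with $\gamma=r/(r+\sqrt\epsilon)$. Let $P_\lambda$ be the set where $t\in[0,T]$ and $|s|,|\nu|,|\eta|<\lambda$. Then $P_1=\cB_r$, $\cB_{r/2}\subset P_{1/2}$, and $P_\lambda\subset\cB_{\lambda r}$ for $\lambda\ge1$. For $r\le T$, Lemma \ref{lem:sub} applies to $\tilde\nabla$ on the time interval of $P_1$, with $l=1$.

\textbf{Step 2: oscillation decay.} In this step, integrals and measures refer to the new coordinates. Testing \eqref{lin} with $\zeta^2(U-k)_+$, where $k\in\R$ and $\zeta$ is a cutoff function supported in $P_{2\Lambda}$, gives
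\begin{equation}\label{cacc}
\int\zeta^2|\tilde\nabla(U-k)_+|^2\le C\int(\zeta^2+|\tilde\nabla\zeta|^2)(U-k)_+^2+Cr^2|\{U>k\}\cap\supp\zeta| .
\end{equation}
The same holds for $-U$.

Suppose that $U\le k+h$ on $P_1$, with $h\ge r$. Let $a_j$ be the measure of the set $\{U>k+\frac h2(1-2^{-j})\}\cap P_{(1+2^{-j})/2}$. By \eqref{cacc} and \eqref{sob}, $a_{j+1}\le C^{j+1}a_j^{1+1/(2d)}$. Consequently, there is $c_0>0$ such that
\begin{equation}\label{DG1}
|\{U>k\}\cap P_1|\le c_0\quad\Longrightarrow\quad U\le k+h/2\ \text{ on }P_{1/2}.
\end{equation}

Now let $O=\osc_{P_{2\Lambda}}U$ and $k_j=\sup_{P_{2\Lambda}}U-2^{-j-1}O$. Replacing $U$ by $-U$ if necessary, we may assume that $U\le k_0$ on at least half of $P_1$. Let $J$ be an integer and suppose that $O\ge2^{J+1}r$. For $0\le j<J$, apply \eqref{poinc} to $\min\{(U-k_j)_+,k_{j+1}-k_j\}$, and then use the Cauchy--Schwarz inequality and \eqref{cacc}. This gives
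\[
|\{U>k_{j+1}\}\cap P_1|^2\le C|\{k_j<U<k_{j+1}\}\cap P_\Lambda| .
\]
Summing over $j$, we get $|\{U>k_J\}\cap P_1|^2\le C/J$. We fix $J$ so large that \eqref{DG1} applies with $k=k_J$ and $h=2^{-J-1}O$. Whether or not $O\ge2^{J+1}r$, we conclude that
\[
\osc_{\cB_{r/2}}U\le(1-2^{-J-2})\osc_{\cB_{2\Lambda r}}U+Cr .
\]
Iterating, and using \eqref{cacc} once more, we find $\alpha_0\in(0,1)$ such that, in the original coordinates,
\begin{equation}\label{morrey}
\osc_{\cB_r}Du\le Cr^{\alpha_0},\qquad\frac1{|\cB_r|}\int_{\cB_r}|\nabla Du|^2\le Cr^{2\alpha_0-2}.
\end{equation}

\textbf{Step 3: the time derivative.} We have $|Xu_t|\le C|\nabla Du|$, and \eqref{Q} gives $|u_{tt}|\le C(1+|\nabla Du|)$. By \eqref{poinc} and \eqref{morrey}, the mean oscillation of $u_t$ on $\cB_r$ is at most $Cr^{\alpha_0}$. Summing over dyadic scales, we see that the mean of $u_t$ on $\cB_r$ differs from its value at the center by at most $Cr^{\alpha_0}$.

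Finally, let two points of $\cC_{2\rho}$ be at Euclidean distance $cr^2$, with $c$ small. Then the box $\cB_{r/2}$ centered at one of them lies in the box $\cB_r$ centered at the other, and has comparable measure. So the values of $Du$ and of $u_t$ at the two points differ by at most $Cr^{\alpha_0}$. The lemma follows with $\alpha=\alpha_0/2$.
\end{proof}

\subsection{Estimates for higher derivatives}

\begin{lem}\label{lem:higher}
Suppose in addition that $m=\mathfrak m(t,z,u)$ on $\Sigma$, for a smooth function $\mathfrak m$. Then $\|u\|_{C^j(\cC_\rho)}\le C_j$ for every $j$. The constant $C_j$ is independent of $\epsilon$. It depends on $j$, $K$, $\rho$, $T$, $d$, and on bounds for finitely many derivatives of $\Psi$ and, if $\Sigma\ne\emptyset$, of $\mathfrak m$ on $\{|u|\le K\}$.
\end{lem}

\begin{proof}
Fix $k\ge2$, and for $\rho\le r\le2\rho$ set
\[
E(r)=1+\sum_{|\beta|\le k}\int_{\cC_r}\big(|\partial^\beta u|^2+|\partial^\beta F|^2\big).
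\]
Let $\rho\le r<r''\le2\rho$, $r'=(r+r'')/2$, and $E''=E(r'')$. We write $\lesssim$ for an inequality that holds up to a factor $C(r''-r)^{-N}$, with $N=N(k)$. The letter $\vartheta$ denotes exponents in $(0,1)$ that depend only on $k$ and $\alpha$.

Let $\zeta'$ be a cutoff function equal to $1$ on $\cC_{r'}$ and supported in $\cC_{r''}$. Applying \eqref{sob} to $\partial^\beta(\zeta'u)$ for $|\beta|\le k$ gives $\|\zeta'u\|^2_{L^2_tH^{k+1/2}_z}\lesssim E''$. Since $u$ is bounded, interpolation yields $\|u\|^2_{L^2_tH^k_z(\cC_{r'})}\lesssim(E'')^\vartheta$. The elementary inequality $\sup_t\|u(t)\|_{H^k}^2\le C\|u\|_{L^2_tH^k_z}\|u\|_{H^1_tH^k_z}$ then gives
\begin{equation}\label{trace}
\|u(t)\|^2_{H^k(B_{r'}(z_0))}\lesssim(E'')^\vartheta\qquad\text{for every }t\in[0,T]\text{ with }|t-t_0|<r' .
\end{equation}

Let $1\le|\beta|\le k$. By the chain rule, $R_\beta$ is a sum of bounded functions multiplied by products $\prod_i\partial^{\beta_i}F$, with $1\le|\beta_i|\le k-1$ and $\sum_i|\beta_i|\le k$. We apply Lemmas \ref{lem:holder} and \ref{lem:GN} at each time, together with H\"older's inequality, and obtain
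\[
\int_{\cC_{r'}}|R_\beta|^2\le C(E'')^\vartheta .
\]
At a time $t$ that occurs in $\Sigma$, the chain rule and \eqref{GN} give
\[
\|\partial^\beta m(t)\|_{L^2(B_{r'}(z_0))}\le C\big(1+\|u(t)\|_{H^k(B_{r'}(z_0))}\big).
\]

Now take $\varphi=\zeta^2\partial^\beta u$ in \eqref{weak}, where $\zeta$ equals $1$ on $\cC_r$ and is supported in $\cC_{r'}$. The ellipticity of $\cA$, Young's inequality, the last two estimates, and \eqref{trace} give $\int\zeta^2|\partial^\beta F|^2\lesssim(E'')^\vartheta$. Altogether,
\[
E(r)\le C(r''-r)^{-N}E(r'')^\vartheta .
\]
Iterating along the radii $(2-2^{-i})\rho$ gives $E(\rho)\le CE(2\rho)^{\vartheta^i}$ for every $i$, with $C$ independent of $i$. Since $E(2\rho)$ is finite, $E(\rho)\le C$.

Thus $u$ is bounded in $H^1_tH^k_z(\cC_\rho)$ for every $k$, and so all the derivatives $\partial^\beta u$ are bounded. Equation \eqref{Q} has the form
\[
u_{tt}=2SDu\cdot Du_t+h(t,z,Du,D^2u),
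\]
where $h$ is smooth, with bounds independent of $\epsilon$. It shows that $u_t$ is also bounded in $H^1_tH^k_z(\cC_\rho)$ for every $k$. Differentiating it repeatedly in $t$ gives the same conclusion for all time derivatives.
\end{proof}

\section{Classical solutions}\label{sec:classical}

We first solve the approximate problems by the method of continuity.

\begin{lem}\label{lem:exist}
For $0<\epsilon\le\epsilon_0$, problem \eqref{mfge} with the data \eqref{data} and $\theta=1$ has a smooth solution $(u^\epsilon,m^\epsilon)$ on $[0,T]\times\Omega_\epsilon$.
\end{lem}

\begin{proof}
Fix $\epsilon$, and let $\mathcal S$ be the set of $\theta\in[0,1]$ for which a smooth solution exists. It contains $0$, where $u\equiv0$ is a solution.

The set $\mathcal S$ is closed. Indeed, Theorem \ref{thm:C1} bounds $u$ in $C^1([0,T]\times\Omega_\epsilon)$, uniformly in $\theta$. Since $\Gamma_s\ge\epsilon$, the boundary conditions express $m$ as a smooth function of $(z,u)$ at $t=0$ and at $t=T$, with bounds uniform in $\theta$. By Lemma \ref{lem:higher}, the solutions are bounded in every $C^j$, and we may pass to the limit in $\theta$.

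The set $\mathcal S$ is open. The linearization of \eqref{Q} at a solution is the operator $L$ of \eqref{L}, which is uniformly elliptic because $\epsilon>0$. The linearized boundary operators are $-\cD\phi$ at $t=0$ and $\Gamma_s\cD\phi+\phi$ at $t=T$. By Theorem \ref{thm:linear} and the implicit function theorem, there are $C^{2,\alpha}$ solutions for all nearby values of $\theta$. They are smooth, by the Schauder estimates applied to difference quotients in $z$, and by the equation itself for the derivatives in $t$. Hence $\mathcal S=[0,1]$.
\end{proof}

Uniqueness follows from the monotonicity argument of Lasry and Lions \cite{LL}, with a cutoff in the velocity.

\begin{lem}\label{lem:unique}
Problem \eqref{kmfg} has at most one classical solution for which $u$ and $D_vu$ are bounded.
\end{lem}

\begin{proof}
We use the original variables. Let $(u_i,m_i)$, $i=1,2$, be two such solutions, let $p_i=D_vu_i$, and let $B=\max_i\|p_i\|$. Suppose that $\zeta\ge0$ is smooth and nonincreasing on $[0,\infty)$, has compact support, and equals $1$ on $[0,BT+1]$. By the continuity equation, $\int m_i\,\zeta(|v|+Bt)$ is nonincreasing in $t$. Letting $\zeta\uparrow1$ gives $\int m_i(t)\le\int m_0<\infty$.

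Put $\bar u=u_1-u_2$ and $\bar m=m_1-m_2$, and let $\chi_\eta=\chi(\eta v)$. The equations give
\[
\frac d{dt}\int\chi_\eta\bar u\bar m=-\int\chi_\eta\Big(\bar m\log\frac{m_1}{m_2}+\frac{m_1+m_2}2|p_1-p_2|^2\Big)-\int\bar u\,(m_1p_1-m_2p_2)\cdot D_v\chi_\eta .
\]
The last integral tends to $0$ as $\eta\to0$, uniformly in $t$. The quantity $\int\chi_\eta\bar u\bar m$ vanishes at $t=0$. As $t\to T$, its limit is nonnegative under (G1), by the monotonicity of $g$, and it is zero under (G2). Integrating in time and letting $\eta\to0$, we conclude that $m_1=m_2$ and $p_1=p_2$. Then $\bar u_t+v\cdot D_x\bar u=0$ and $\bar u(T)=0$, so $\bar u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Regard the solutions $u^\epsilon$ of Lemma \ref{lem:exist} as functions on $[0,T]\times\T^d\times\R^d$. On any bounded set, $\chi_\epsilon=1$ for small $\epsilon$. There $\Psi=\frac12|v|^2+V$ and $\Gamma_s\ge1/C_0$. By Theorem \ref{thm:C1} and the boundary conditions, \eqref{local} holds on every cylinder, uniformly for small $\epsilon$.

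By Lemma \ref{lem:holder}, the functions $\Db u^\epsilon$ are locally equicontinuous on $\overline{Q_T}$. By Lemma \ref{lem:higher}, applied on cylinders with $\Sigma=\emptyset$, all derivatives of $u^\epsilon$ are locally uniformly bounded in $Q_T$. A subsequence therefore converges in $C^1_{\rm loc}(\overline{Q_T})\cap C^\infty_{\rm loc}(Q_T)$ to a function $u$. Let $m=e^{W-\Psi}$. Then $(u,m)$ solves \eqref{mfge} with $\epsilon=0$ and the data of \eqref{kmfg}, which proves existence and (i).

Since $\log(m/\mu)=W-V$, the bounds in (ii) follow from Theorem \ref{thm:C1}. If $m_0$ and $g$ are smooth, then Lemma \ref{lem:higher} applies uniformly in $\epsilon$ on every cylinder, which gives (iii). Uniqueness is Lemma \ref{lem:unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Theorem \ref{thm:C1} still gives \eqref{local} on cylinders that stay away from $t=T$. Arguing as above, we obtain a subsequential limit $(u,m)$ that solves the system and the initial condition for $t<T$, with the stated regularity and bounds. In view of Lemma \ref{lem:unique}, it only remains to prove that $u$ attains the terminal datum $\hat g(z)=g(y+Tv,v)$ continuously.

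Fix $z_0$, and let $\cC=[0,T]\times\overline{B_1(z_0)}$. Constants may now depend on an upper bound for $|z_0|$. Let $\mathcal M\phi=-\Db^2\phi[a]-\tr(SD^2\phi)$, with the coefficients of $u^\epsilon$. For small $\epsilon$, \eqref{Q} and \eqref{lip} show that $|a|+|\mathcal Mu^\epsilon|\le C$ in $\cC$. For $0<\eta<1$, define
\[
\psi=\eta+\frac N\eta|z-z_0|^2+\frac{N^2}\eta(T^2-t^2),\qquad\Theta=\pm\big(u^\epsilon-\hat g(z_0)\big)-\psi .
\]
Then $\mathcal M\psi\ge(2N^2-CN)/\eta$. If $N$ is large, independently of $\eta$ and $\epsilon$, then $\mathcal M\Theta<0$ in $\cC$, and $\Theta<0$ where $t=0$ or $|z-z_0|=1$.

A positive maximum of $\Theta$ can therefore occur only at $t=T$. At such a point $\pm u^\epsilon_t\ge-2TN^2/\eta$, so that $\pm W\le CN^2/\eta$. The terminal condition reads $u^\epsilon=g^\epsilon+\epsilon W$, and it gives
\[
\pm\big(u^\epsilon-\hat g(z_0)\big)\le C|z-z_0|+C\epsilon N^2/\eta .
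\]
The right side is at most $\psi$ if $N$ is large and $\epsilon$ is small in terms of $\eta$ and $N$. Thus $\Theta\le0$ for all small $\epsilon$. In the limit,
\[
|u(t,z_0)-\hat g(z_0)|\le\eta+C(T-t)/\eta\qquad\text{for all }\eta\in(0,1).
\]
Hence $u(t,\cdot)\to\hat g$ locally uniformly as $t\to T$.
\end{proof}

\end{document}
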